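\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\WEF}{\mathsf{WEF}}
\newcommand{\fPO}{\mathsf{fPO}}
\newcommand{\dist}{\operatorname{dist}}

\title{Subsidies for Agents with Entitlements:\\ Near-Optimal Bounds in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy over indivisible goods can be removed by paying subsidies. For $n$ equally entitled agents with additive values of at most one per good, a total of $n-1$ suffices. For different entitlements, the known polynomial-time guarantees grow with the number of goods or with the common denominator of the entitlements.

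We remove both dependencies. Let $W$ be the total entitlement divided by the smallest one. Our main result is a polynomial-time algorithm that computes a \emph{weighted envy-free} ($\WEF$) outcome with total subsidy at most $9W\min\{W,2^n\}$. Its allocation is also fractionally Pareto-optimal. The bound is optimal up to a constant factor for every fixed number of agents, and in the worst case over entitlements of bounded ratio.

In addition, we obtain the exact worst-case subsidy for two agents with integer entitlements, and we give a polynomial-time algorithm for chores and mixed manna whose subsidy is larger by a factor of at most $W$.
\end{abstract}

\section{Introduction}

Dividing indivisible goods without envy is a basic problem in economics and computer science. A set $N$ of $n$ agents has to share a set $M$ of $m$ items, and each agent $i$ has an additive valuation $v_i$. We scale values so that no item is worth more than one. An envy-free allocation need not exist, as a single good shows. A natural remedy is to add money: a third party pays each agent a \emph{subsidy}, and we ask how much it has to spend~\cite{HS}.

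For symmetric agents the answer is known. A total of $n-1$ is necessary in the worst case, and an outcome that needs no more can be computed in polynomial time~\cite{BDNSV}. In many applications, however, agents hold different \emph{entitlements}, such as shares in a partnership. An agent then compares bundles and subsidies per unit of entitlement. This is \emph{weighted envy-freeness} ($\WEF$).

Klein Elmalem et al.~\cite{KE} studied subsidies in this setting. Let $W$ be the ratio of the total entitlement to the smallest one. They give two polynomial-time guarantees for additive goods. The first is $(W-1)m$. The second applies to integer entitlements $e_1,\dots,e_n$ and equals
\begin{equation}\label{eq:old}
\Big(\sum_i e_i-\min_i e_i\Big)\Big/\gcd(e_1,\dots,e_n).
\end{equation}
They also prove a lower bound of $W-1$ for all entitlements, and a lower bound of $\Omega(n^2)$ for nearly equal ones. The gap between these bounds is unbounded, already for two agents. For entitlements $K$ and $K+1$, the guarantee~\eqref{eq:old} is $K+1$, whereas $W-1$ is close to $1$.

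The difficulty is that money cannot repair every allocation. An allocation can be made $\WEF$ only if its weighted envy graph has no positive cycle. With equal entitlements, one removes such a cycle by passing the bundles along it. With different entitlements this fails~\cite{KE}. Rounding a fair fractional allocation fails as well, since an arbitrarily small error can create a positive cycle.

\subsection{Our Contribution}

For additive goods and arbitrary entitlements, we compute in polynomial time a $\WEF$ outcome with total subsidy at most $9W\min\{W,2^n\}$ (Theorem~\ref{thm:goods}). To our knowledge, this is the first polynomial-time guarantee for general additive valuations that depends neither on $m$ nor on the divisibility of the entitlements. The allocation is fractionally Pareto-optimal.

The main idea is to make a market equilibrium robust against rounding. Positive cycles are absent if agents who obtain more value per unit of money also spend more per unit of entitlement. We add an auxiliary good for every pair of agents. These goods force the required order on the spending, with a margin that absorbs all rounding errors. Budgets that keep the margins cheap are found by iterating a contraction.

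The guarantee is tight up to constant factors in two regimes (Corollary~\ref{cor:tight}). For fixed $n$, the worst-case subsidy is $\Theta(W)$ for every vector of entitlements. For integer entitlements between $K$ and $2K$, it is $\Theta(n\min\{n,K\})$, and the cheaper of our outcome and that of~\cite{KE} attains this order. For two agents with integer entitlements, we close the gap exactly (Proposition~\ref{prop:two}).

Finally, we allow items of negative value. Here we replace the market by a picking sequence and a single linear program. This yields a polynomial-time algorithm for chores and mixed manna with total subsidy at most $6W^2\min\{W,2^n\}$ (Theorem~\ref{thm:mixed}).

\subsection{Related Work}

Weighted fair division is surveyed by Suksompong~\cite{Suk}. We discuss only the work closest to ours.

The subsidy model is due to Halpern and Shah~\cite{HS}. Brustle et al.~\cite{BDNSV} proved the bound $n-1$ for additive goods, and Lu et al.~\cite{LMS} extended it to goods and chores. Both results concern equal entitlements. For weighted \emph{proportionality}, where envy cycles play no role, Garg et al.~\cite{GSW} obtain tight subsidy bounds by a market-based approach.

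Besides the bounds above, Klein Elmalem et al.~\cite{KE} treat identical valuations, binary valuations and identical items. For identical items, they give nearly matching bounds that do not depend on $m$ or on a common divisor. There the agents can be sorted in advance by their value for one item. In our algorithm, the corresponding order is an output of the market. Our lower bounds are integer versions of their construction.

Our rounding tool is the decomposition theorem of Budish et al.~\cite{BCKM}. Freeman et al.~\cite{FSV} applied it to market equilibria, and Hoefer et al.~\cite{HSV} did so for agents with entitlements. Barman and Krishnamurthy~\cite{BK} round an equilibrium while changing each budget by at most the price of one good. Deriving payments from a monotone allocation is a classical idea from mechanism design~\cite{Mye,Roc}.

\section{Preliminaries}

An instance consists of agents $N=\{1,\dots,n\}$ with $n\ge2$, a set $M$ of $m$ items, and additive valuations with $v_i(g)\in[-1,1]$. The items are \emph{goods} if all values are nonnegative. Otherwise we speak of \emph{mixed manna}, which includes chores. All input numbers are rational and encoded in binary.

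An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$. A \emph{fractional allocation} is a nonnegative matrix $X=(x_{ig})$ with $\sum_i x_{ig}=1$ for every item $g$. An allocation is \emph{fractionally Pareto-optimal} ($\fPO$) if no fractional allocation is at least as good for all agents and strictly better for one.

\paragraph{Entitlements.}
Agent $i$ has an entitlement $w_i>0$. Scaling all entitlements does not affect the problem. Unless stated otherwise, we therefore assume $1=w_1\le\dots\le w_n$. We set $W_j=w_1+\dots+w_j$, $W=W_n$, and
\[
\rho=\prod_{j=1}^n\Big(1+\frac{w_j}{W_j}\Big)-1 .
\]
For equal entitlements $\rho=n$. We will see that $\rho\le\min\{W,2^n-1\}$ always holds.

\subsection{Weighted Envy and Subsidies}

\begin{definition}[$\WEF$]
An \emph{outcome} is an allocation $A$ together with subsidies $p_1,\dots,p_n\ge0$. It is \emph{weighted envy-free} if
\[
\frac{v_i(A_i)+p_i}{w_i}\ \ge\ \frac{v_i(A_j)+p_j}{w_j}\qquad\text{for all } i,j\in N.
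\]
\end{definition}

The \emph{envy graph} of $A$ is the complete directed graph on $N$ in which arc $(i,j)$ has cost $v_i(A_j)/w_j-v_i(A_i)/w_i$.

\begin{proposition}[\cite{HS,KE}]\label{prop:graph}
An allocation is part of a $\WEF$ outcome if and only if its envy graph has no cycle of positive cost. In this case, let $L_i$ be the largest cost of a (possibly empty) path starting at $i$. Then the subsidies $p_i=w_iL_i$ give a $\WEF$ outcome and can be computed in polynomial time.
\end{proposition}

The statement holds for values of any sign. Summing the $\WEF$ inequalities along a cycle gives necessity, and sufficiency follows from $L_i\ge \mathrm{cost}(i,j)+L_j$.

\begin{example}[Rounding creates a cycle]\label{ex:run}
Two agents have entitlements $2$ and $3$. There are three goods, each worth $1$ to the first agent and $1-\varepsilon$ to the second. Giving the agents $6/5$ and $9/5$ goods is envy-free without money. The nearest allocation gives them one and two goods. Its arcs have costs $1/6$ and $-(1-\varepsilon)/6$, so no subsidies can repair it. The first agent has to receive at least two goods, and the second agent then needs a subsidy of at least $2(1-\varepsilon)$.
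\end{example}

\subsection{Rounding Fractional Allocations}

We use the following case of the bihierarchy theorem.

\begin{theorem}[Budish et al.~\cite{BCKM}]\label{thm:round}
Let $X$ be a fractional allocation, and fix an ordering of the items for every agent. In polynomial time, one can compute a lottery over polynomially many allocations whose marginals are $X$. In every allocation of its support, agent $i$ receives only items with $x_{ig}>0$. From every prefix $S$ of her ordering, she receives $\lfloor\sum_{g\in S}x_{ig}\rfloor$ or $\lceil\sum_{g\in S}x_{ig}\rceil$ items.
\end{theorem}

We pass from numbers of items to values by summation by parts. For real sequences $(\psi_r)$ and $(S_r)$ with $S_0=0$,
\begin{equation}\label{eq:abel}
\sum_{r=1}^m\psi_r(S_r-S_{r-1})=\sum_{r=1}^{m-1}(\psi_r-\psi_{r+1})S_r+\psi_mS_m .
\end{equation}

\subsection{Fisher Markets}

In a linear Fisher market the goods are divisible, and agent $i$ has a budget $b_i>0$. Every agent values some good, and every good is valued by some agent. An \emph{equilibrium} consists of multipliers $\lambda_i>0$, prices $\pi(g)=\max_i\lambda_iv_i(g)$, and a fractional allocation $X$ such that
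\[
x_{ig}>0\ \Rightarrow\ \lambda_iv_i(g)=\pi(g)
\qquad\text{and}\qquad
\sum_g\pi(g)x_{ig}=b_i .
\]
Thus $1/\lambda_i$ is the value that agent $i$ obtains per unit of money. An equilibrium exists and can be computed exactly in polynomial time~\cite{DPSV,Orl}. The following monotonicity property is standard, and we include the short proof.

\begin{lemma}\label{lem:mono}
Let $\lambda$ and $\lambda'$ be equilibrium multipliers for budgets $b$ and $b'$. If $b\le t\,b'$ in every coordinate, then $\lambda\le t\,\lambda'$ in every coordinate.
\end{lemma}
\begin{proof}
Let $\gamma=\max_i\lambda_i/\lambda_i'$, and let $S$ be the set of agents attaining this maximum. Let $G$ be the set of goods of which $S$ buys a positive amount under $b'$. Every $g\in G$ has $\pi(g)\ge\gamma\pi'(g)$, while $\lambda_jv_j(g)<\gamma\pi'(g)$ for all $j\notin S$. Hence $S$ buys all of $G$ under $b$. It follows that
\[
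\sum_{i\in S}b_i\ \ge\ \pi(G)\ \ge\ \gamma\,\pi'(G)\ \ge\ \gamma\sum_{i\in S}b_i' ,
\]
and so $\gamma\le t$.
\end{proof}

In particular, the budgets determine the multipliers uniquely. We write $\lambda(b)$ for them.

\section{Additive Goods with Entitlements}

In this section all items are goods. We first present the algorithm, and then show in which sense its guarantee is best possible.

\subsection{$\WEF$ and $\fPO$ with Subsidy $9\rho W$}

\begin{theorem}\label{thm:goods}
For additive goods and arbitrary entitlements, one can compute in polynomial time a $\WEF$ outcome whose allocation is $\fPO$ and whose total subsidy is at most
\[
9\rho W\ \le\ 9W\min\{W,\,2^n-1\}.
\]
\end{theorem}

We begin with some constants that depend only on the entitlements.

\paragraph{Heights and Depths.}
For $j=1,\dots,n$, define in turn
\[
f_j=\frac{3+h_1+\dots+h_{j-1}}{W_j},\qquad h_j=w_jf_j .
\]
We call $h_j$ the \emph{height} of agent $j$, and write $h(T)=\sum_{k\in T}h_k$ and $H=h(N)$. For $i\ne k$, let
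\[
h_{ik}=w_kf_{\max\{i,k\}},\qquad c_{ik}=w_ih_{ik}.
\]
Note that $c_{ik}=c_{ki}$.

\begin{lemma}\label{lem:heights}
These numbers have polynomial encoding length and satisfy the following.
\begin{enumerate}
\item $f_1\ge\dots\ge f_n\ge 6/W$. In particular, $0<h_{ik}\le h_k$.
\item $\sum_{k\ne i}(h_k-h_{ik})=h_i-3$ for every $i$. In particular, $h_i\ge3$.
\item $H=3\rho$ and $\rho\le\min\{W,2^n-1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_j=3+h_1+\dots+h_j$. Then $Y_0=3$ and $Y_j=f_j(W_j+w_j)=Y_{j-1}(1+w_j/W_j)$. This product formula gives the encoding length, $H=3\rho$, and $\rho\le2^n-1$.

For the first claim, $f_{j+1}=Y_j/W_{j+1}=f_j(W_j+w_j)/(W_j+w_{j+1})\le f_j$. Moreover, $f_n=Y_{n-1}/W\ge Y_1/W=6/W$.

For the second claim, the terms with $k>i$ vanish. The remaining terms sum to
\[
(Y_{i-1}-3)-(W_i-w_i)f_i=h_i-3 .
\]

It remains to show $\rho\le W$. Set $W_0=0$. Since $w_j\ge1$,
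\[
(W_{j-1}+1)(W_j+w_j)=W_j^2+W_j-w_j^2+w_j\le W_j(W_j+1).
\]
By induction, $Y_j\le3(W_j+1)$ for all $j$, and the case $j=n$ is the claim.
\end{proof}

A \emph{sharing} is a family $y=(y_{ik})_{i\ne k}$ with $y_{ik}\in[0,1]$ and $y_{ik}+y_{ki}=1$. One may read $y_{ik}=1$ as ``$i$ lies below $k$''. The \emph{depth} of agent $i$ is
\[
d_i(y)=h_i-\tfrac32+\sum_{k\ne i}h_{ik}y_{ik}.
\]
The heights are chosen so that depths are separated along every cut of a sharing.

\begin{lemma}\label{lem:depth}
Let $T\subseteq N$, and suppose that $y_{ik}=0$ for all $i\in T$ and $k\notin T$. Then
\[
d_i(y)\le h(T)-\tfrac32\quad\text{for } i\in T,\qquad\quad d_j(y)\ge h(T)+\tfrac32\quad\text{for } j\notin T.
\]
\end{lemma}
\begin{proof}
For $i\in T$, only agents $k\in T\setminus\{i\}$ contribute to the sum, each at most $h_k$. For $j\notin T$, we have $y_{jk}=1$ for all $k\in T$. By Lemma~\ref{lem:heights}, $\sum_{k\in T}h_{jk}\ge h(T)-(h_j-3)$.
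\end{proof}

\begin{example}[Depths]
In Example~\ref{ex:run}, the scaled entitlements are $1$ and $3/2$. We get $h_1=3$, $h_2=h_{12}=3.6$, and $h_{21}=2.4$. If the first agent lies on top, the depths are $1.5$ and $4.5$. If the second agent lies on top, they are $5.1$ and $2.1$. In both cases they differ by $3$, and their weighted sum is $8.25$. This sum does not depend on the order because $c_{12}=c_{21}$, which is what allows a market good to implement the order.
\end{example}

\paragraph{The Extended Market.}
Goods that nobody values can be assigned arbitrarily, so we assume there are none. We add the following divisible goods to $M$:
\begin{itemize}
\item for every pair of agents $\{i,k\}$, a \emph{pair good} worth $c_{ik}$ to both $i$ and $k$, and nothing to the others;
\item one \emph{cash good} $g_0$, worth $\Gamma=2HW$ to every agent.
\end{itemize}
The pair goods will be discarded, and the cash good will become part of the subsidy. For budgets $b$ with multipliers $\lambda=\lambda(b)$ in this market, define
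\[
\Phi_i(b)=w_i\Big(1+\tfrac32\lambda_i+\sum_{k\ne i}h_k\max\{\lambda_i,\lambda_k\}\Big).
\]
Let $\Lambda=m+3HW$ and $Q=16\lceil\Lambda\rceil$. The algorithm is as follows.

\begin{enumerate}
\item Start with $b=w$. Repeat $\lceil\log_2Q\rceil$ times: compute $\Phi(b)$, and replace each $b_i$ by $\Phi_i(b)$ rounded down to a multiple of $w_i/Q$.
\item Compute an equilibrium $(\lambda,\pi,X)$ for the final budgets $b$.
\item Restrict $X$ to $M$ and apply Theorem~\ref{thm:round}, ordering the goods by non-increasing price for all agents. Let $A$ be any allocation in the support.
\item Return $A$ with the subsidies of Proposition~\ref{prop:graph}.
\end{enumerate}

We first show that Step 1 finds an approximate fixed point of $\Phi$.

\begin{lemma}\label{lem:fix}
All budgets in Step 1 lie in $B=\prod_i[w_i,2w_i]$. The final budgets satisfy $|b_i-\Phi_i(b)|\le\lambda_i(b)/2$ for every $i$.
\end{lemma}
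\begin{proof}
Let $b\in B$, and write $\Phi_i(b)=w_i(1+Z_i(b))$. The price of the cash good is $\Gamma\max_k\lambda_k$, and it is at most the total budget $2W$. Hence $\max_k\lambda_k\le1/H$. Since $h_i\ge3/2$, we get $0<Z_i(b)\le1$. Thus $\Phi$ maps $B$ into $B$, and rounding down stays in $B$.

Let $\dist(b,b')=\max_i|\ln(b_i/b_i')|$. By Lemma~\ref{lem:mono}, corresponding multipliers for $b,b'\in B$ differ by a factor of at most $\exp(\dist(b,b'))$. So do $Z_i(b)$ and $Z_i(b')$. The function $z\mapsto\ln(1+\exp z)$ has slope at most $1/2$ for $z\le0$. Therefore
\[
\dist(\Phi(b),\Phi(b'))\le\tfrac12\dist(b,b').
\]
Let $b^t$ be the budgets after $t$ iterations, and let $D_t=\dist(b^t,\Phi(b^t))$. Rounding gives $\dist(b^{t+1},\Phi(b^t))\le1/Q$. By the triangle inequality,
\[
D_{t+1}\le\frac1Q+\frac12\dist(b^t,b^{t+1})\le\frac{D_t}2+\frac3{2Q}.
\]
As $D_0\le1$, we obtain $D_t\le2^{-t}+3/Q$. At the end $D_t\le4/Q$, and so $|b_i-\Phi_i(b)|\le8w_i/Q\le w_i/(2\Lambda)$.

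Finally, $b_i$ equals $\lambda_i$ times the value of $i$'s equilibrium bundle. This value is at most $m+\Gamma+w_iH\le\Lambda$. Hence $w_i\le b_i\le\lambda_i\Lambda$, and the claim follows.
\end{proof}

\paragraph{Spending Bands.}
From now on, $(\lambda,\pi,X)$ is the equilibrium of Step 2. For $\mu>0$, let
\[
\ell(\mu)=1+\sum_{k:\,\lambda_k>\mu}h_k\lambda_k,\qquad u(\mu)=1+\sum_{k:\,\lambda_k\ge\mu}h_k\lambda_k .
\]
The \emph{band} of agent $i$ is the interval $[\ell(\lambda_i),u(\lambda_i)]$. Her spending per unit of entitlement, after rounding and without pair goods, is
\[
s_i=\frac{\pi(A_i)+x_{ig_0}\pi(g_0)}{w_i}.
\]

\begin{lemma}\label{lem:band}
For every agent $i$, the number $s_i$ lies in her band.
\end{lemma}
\begin{proof}
Let $y_{ik}$ be the share that $i$ buys of the pair good of $\{i,k\}$. No other agent buys this good, so $y$ is a sharing. If $\lambda_i<\lambda_k$, then $y_{ik}=0$. Agent $i$ spends $w_i\lambda_i\sum_{k\ne i}h_{ik}y_{ik}$ on pair goods. Define
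\[
\sigma_i=\frac{\Phi_i(b)}{w_i}-\lambda_i\sum_{k\ne i}h_{ik}y_{ik}
=1+\sum_{k\in N}h_k\max\{\lambda_i,\lambda_k\}-\lambda_id_i(y).
\]
Both $T=\{k:\lambda_k\le\lambda_i\}$ and $T'=\{k:\lambda_k<\lambda_i\}$ satisfy the hypothesis of Lemma~\ref{lem:depth}. Since $i\in T$ and $i\notin T'$,
\begin{align*}
\sigma_i&=\ell(\lambda_i)+\lambda_i\big(h(T)-d_i(y)\big)\ \ge\ \ell(\lambda_i)+\tfrac32\lambda_i,\\
\sigma_i&=u(\lambda_i)+\lambda_i\big(h(T')-d_i(y)\big)\ \le\ u(\lambda_i)-\tfrac32\lambda_i .
\end{align*}
It thus suffices to show $|s_i-\sigma_i|\le\frac32\lambda_i$.

We have
\[
w_i(s_i-\sigma_i)=\big(b_i-\Phi_i(b)\big)+\Big(\pi(A_i)-\sum_{g\in M}\pi(g)x_{ig}\Big).
\]
The first term has absolute value at most $\lambda_i/2$ by Lemma~\ref{lem:fix}. For the second, apply~\eqref{eq:abel} with $\psi_r$ the $r$-th highest price in $M$. Let $S_r$ be the number of goods that $i$ receives among the first $r$, minus her fractional amount of them. Then $|S_r|<1$, and $S_r=0$ before the first good $g$ with $x_{ig}>0$. So the second term has absolute value at most $\pi(g)=\lambda_iv_i(g)\le\lambda_i$, and it is zero if there is no such good. As $w_i\ge1$, the claim follows.
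\end{proof}

It remains to turn the bands into subsidies. We use a single payment schedule for all agents, under which everyone prefers her own band.

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
Let $\mu_1<\dots<\mu_q$ be the distinct multipliers. We have $\ell(\mu_a)=u(\mu_{a+1})$ and $\ell(\mu_q)=1$. Hence the bands tile the interval $[1,u(\mu_1)]$, with smaller multipliers lying higher. Let $\mu(\tau)=\mu_a$ in the interior of the band of $\mu_a$, and set
\[
F(t)=\int_t^{u(\mu_1)}\frac{d\tau}{\mu(\tau)} .
\]
The band of $\mu_a$ has length $\mu_a\,h(\{k:\lambda_k=\mu_a\})$. Therefore $0\le F\le H$.

Fix an agent $i$. The function $t\mapsto t/\lambda_i+F(t)$ has slope $1/\lambda_i-1/\mu(t)$. This is positive below her band, zero inside it, and negative above it. By Lemma~\ref{lem:band}, the function attains its maximum at $s_i$.

Define $p_j=\Gamma x_{jg_0}+w_jF(s_j)$ for all $j$. We have $\lambda_iv_i(g)\le\pi(g)$ for every good, with equality whenever $x_{ig}>0$. Thus, for every $j$,
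\[
\frac{v_i(A_j)+p_j}{w_j}\ \le\ \frac{s_j}{\lambda_i}+F(s_j)\ \le\ \frac{s_i}{\lambda_i}+F(s_i)\ =\ \frac{v_i(A_i)+p_i}{w_i}.
\]
So $(A,p)$ is $\WEF$, and $\sum_jp_j\le\Gamma+HW=3HW=9\rho W$. Summing the $\WEF$ inequalities along a path shows $p_i\ge w_iL_i$. Hence the subsidies of Step 4 are well defined and no larger.

Every good goes to an agent who maximizes $\lambda_iv_i(g)$. Thus $A$ maximizes $\sum_i\lambda_iv_i(A_i)$ over all fractional allocations. Since all multipliers are positive, $A$ is $\fPO$.

The algorithm solves $O(\log(mW))$ Fisher markets with $m+\binom n2+1$ goods. All budgets are multiples of $w_i/Q$ in $[w_i,2w_i]$, so every market has polynomial encoding length. Steps 3 and 4 take polynomial time as well.
\end{proof}

\subsection{Lower Bounds and Two Agents}

In this subsection, entitlements are denoted by $e_1,\dots,e_n$. They need not be sorted or scaled, and $E$ is their sum. The \emph{worst-case subsidy} is the supremum, over instances with goods, of the least total subsidy of a $\WEF$ outcome. The next lemma follows the identical-items construction of~\cite{KE}.

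\begin{lemma}\label{lem:lower}
Let $a_1\ge0$ be an integer, let $a_k=\lfloor e_ka_{k-1}/e_{k-1}\rfloor$ for $k\ge2$, and let $m=1+\sum_ka_k$. Then the worst-case subsidy is at least $E(a_1+1)/e_1-m$.
\end{lemma}
\begin{proof}
Take $m$ goods, each worth $\alpha_i$ to agent $i$, where $1=\alpha_1>\dots>\alpha_n\ge1-\varepsilon$. Consider a $\WEF$ outcome, and let $t_i=|A_i|/e_i$. The cycle on $i$ and $j$ has cost $(\alpha_i-\alpha_j)(t_j-t_i)$. Hence $t_1\ge\dots\ge t_n$.

If $|A_1|\le a_1$, then $|A_k|\le a_k$ for all $k$ by induction, and some good is unallocated. So $t_1\ge(a_1+1)/e_1$. Agent $i$ does not envy agent $1$, which gives $p_i\ge(1-\varepsilon)e_i(t_1-t_i)$. Summing over $i$ yields $\sum_ip_i\ge(1-\varepsilon)(Et_1-m)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:tight}
The following bounds hold, and the upper bounds are attained in polynomial time.
\begin{enumerate}
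\item For every vector of entitlements, the worst-case subsidy lies between $W-1$ and $9(2^n-1)W$.
\item For every integer $K\ge1$, the largest worst-case subsidy over integer entitlements in $[K,2K]$ lies between $\frac29\,n\min\{n,2K\}$ and $\min\{36n^2,\,2nK\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, put an agent of smallest entitlement first and take $a_1=0$. This is the lower bound of~\cite{KE}. The upper bound is Theorem~\ref{thm:goods}.

For the second claim, $W\le2n$, so Theorem~\ref{thm:goods} gives $36n^2$. The guarantee~\eqref{eq:old} gives $2nK$. For the lower bound, let $e_k=K+1$ for odd $k$ and $e_k=K$ for even $k$, and take $a_1=K$. Then $a_k=\max\{K-\lfloor k/2\rfloor,0\}$ by induction. Lemma~\ref{lem:lower} gives
\[
E-m\ =\ \Big\lceil\frac n2\Big\rceil-1+\sum_{k=1}^n\min\Big\{\Big\lfloor\frac k2\Big\rfloor,K\Big\}
\ \ge\ \Big\lfloor\frac{n^2}4\Big\rfloor\min\Big\{1,\frac{2K}n\Big\}.
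\]
Finally, $\lfloor n^2/4\rfloor\ge2n^2/9$ for $n\ge2$.
\end{proof}

For two agents, prefix rounding alone gives the exact answer.

\begin{proposition}\label{prop:two}
For two agents with coprime integer entitlements $e_1\le e_2$, the worst-case subsidy is exactly $(E-1)/e_1$. An outcome within this bound can be computed in polynomial time.
\end{proposition}
\begin{proof}
For the lower bound, choose $a_1\ge0$ with $e_2a_1\equiv-1\pmod{e_1}$. Then $a_2=(e_2a_1-e_1+1)/e_1$, and Lemma~\ref{lem:lower} gives $(E-1)/e_1$.

For the upper bound, apply Theorem~\ref{thm:round} to $x_{ig}=e_i/E$, where each agent orders the goods by non-increasing value. From her top $r$ goods, agent $i$ receives at least $\lfloor re_i/E\rfloor\ge re_i/E-(E-1)/E$. By~\eqref{eq:abel}, $Ev_i(A_i)\ge e_iv_i(M)-(E-1)$. The arc leaving $i$ therefore has cost
\[
\eta_i=\frac{e_iv_i(M)-Ev_i(A_i)}{e_1e_2}\ \le\ \frac{E-1}{e_1e_2}.
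\]
Both $\eta_1$ and $\eta_2$ have expectation zero. So some allocation in the support has $\eta_1+\eta_2\le0$. In it, at most one agent $i$ is envious, and paying her $e_i\eta_i\le(E-1)/e_1$ gives a $\WEF$ outcome.
\end{proof}

\section{Extension to Chores and Mixed Manna}

Theorem~\ref{thm:goods} relies on Fisher markets for goods. When values may be negative, we impose the depths directly in a linear program. They now separate numbers of items instead of spending.

\begin{theorem}\label{thm:mixed}
For additive valuations with $v_i(g)\in[-1,1]$ and arbitrary entitlements, one can compute in polynomial time a $\WEF$ outcome with total subsidy at most $6\rho W^2$.
\end{theorem}

\paragraph{Ordering the Items.}
Apply Theorem~\ref{thm:round} to $m$ positions in their natural order, where agent $i$ has a share $w_i/W$ of each position. This yields a sequence of agents $i_1,\dots,i_m$. In its first $r$ positions, the number of occurrences of $i$ differs from $w_ir/W$ by less than one.

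Let the agents pick their most valuable remaining item in this order. Denote the resulting allocation by $P$, and the item picked at position $r$ by $g_r$. Let $M_r=\{g_1,\dots,g_r\}$, and define
\[
\psi_i(r)=\max_{t\ge r}v_i(g_t),\qquad \Psi_i=\frac1W\sum_{r=1}^m\psi_i(r).
\]
Then $v_i(g_r)\le\psi_i(r)$, with equality for $i=i_r$. Moreover, $\psi_i$ is non-increasing with values in $[-1,1]$. By~\eqref{eq:abel}, every set $S\subseteq M$ satisfies
\begin{equation}\label{eq:psi}
\Big|\sum_{g_r\in S}\psi_i(r)-w_j\Psi_i\Big|\ \le\ 3\max_r\Big|\,|S\cap M_r|-\frac{w_jr}W\Big|\qquad\text{for all } i,j\in N.
\end{equation}
In particular,
\begin{equation}\label{eq:pick}
\sum_iv_i(P_i)\ \ge\ \sum_iw_i\Psi_i-3n .
\end{equation}

\paragraph{The Linear Program.}
We maximize $\sum_{i,g}v_i(g)x_{ig}$ over fractional allocations $X$ and sharings $y^1,\dots,y^m$, subject to
\begin{equation}\label{eq:lp}
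\sum_{g\in M_r}x_{ig}=w_i\Big(\frac rW+\frac H2-d_i(y^r)\Big)\qquad\text{for all } i\in N,\ r=1,\dots,m .
\end{equation}

\begin{lemma}\label{lem:feas}
The allocation $P$ is feasible for~\eqref{eq:lp}, for a suitable choice of sharings.
\end{lemma}
\begin{proof}
By the second part of Lemma~\ref{lem:heights}, every sharing satisfies
\[
w_i\Big(\frac H2-d_i(y)\Big)=\sum_{k\ne i}c_{ik}\Big(\frac12-y_{ik}\Big).
\]
Fix $r$, and let $z_i=|P_i\cap M_r|-w_ir/W$. Then $|z_i|<1$ and $\sum_iz_i=0$. Set
\[
y^r_{ik}=\frac12-\frac{z_iw_k-z_kw_i}{Wc_{ik}} .
\]
The numerator has absolute value at most $2w_iw_k$. The denominator is at least $6w_iw_k$ by Lemma~\ref{lem:heights}. So $y^r$ is a sharing, and $\sum_{k\ne i}c_{ik}(\frac12-y^r_{ik})=z_i$, as required.
\end{proof}

Let $(X,y^1,\dots,y^m)$ be an optimal solution. We apply Theorem~\ref{thm:round} to $X$, with the order $g_1,\dots,g_m$ for all agents. Let $A$ be an allocation in the support that maximizes $\sum_iv_i(A_i)$, and let $s_i^r=|A_i\cap M_r|/w_i$. Since $w_i\ge1$,
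\begin{equation}\label{eq:count}
\Big|s_i^r-\Big(\frac rW+\frac H2-d_i(y^r)\Big)\Big|<1 .
\end{equation}

\begin{lemma}\label{lem:cycle}
The envy graph of $A$ has no cycle of positive cost.
\end{lemma}
\begin{proof}
By linear programming duality, there are multipliers $\delta_i^r$ for~\eqref{eq:lp} such that our solution maximizes
\[
\sum_{i,g}v_i(g)x_{ig}-\sum_{i,r}\delta_i^r\Big(\sum_{g\in M_r}x_{ig}+w_id_i(y^r)\Big)
\]
over all fractional allocations and all sharings. This expression separates over the items and over the pairs of agents.

For the items, let $\pi(g_t)=\max_i\big(v_i(g_t)-\sum_{r\ge t}\delta_i^r\big)$. If $x_{ig_t}>0$, then $i$ attains this maximum. Hence, for all $i,j$,
\begin{equation}\label{eq:dual}
\frac{v_i(A_j)}{w_j}\ \le\ \frac{\pi(A_j)}{w_j}+\sum_r\delta_i^rs_j^r ,\qquad\text{with equality for } j=i.
\end{equation}

For a pair $\{i,k\}$ and a position $r$, the relevant term is $-c_{ik}(\delta_i^ry^r_{ik}+\delta_k^ry^r_{ki})$. So $y^r_{ik}=0$ whenever $\delta_i^r>\delta_k^r$. Suppose that $\delta_i^r>\delta_j^r$. Lemma~\ref{lem:depth} with $T=\{k:\delta_k^r\ge\delta_i^r\}$ gives $d_j(y^r)-d_i(y^r)\ge3$. By~\eqref{eq:count}, $s_i^r>s_j^r$. Thus, for every $r$, the vectors $\delta^r$ and $s^r$ are similarly ordered.

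Now consider a cycle $C$, and let $i^+$ be the successor of $i$ on $C$. In~\eqref{eq:dual}, the terms $\pi(A_j)/w_j$ cancel along $C$. The cost of $C$ is therefore at most
\[
\sum_r\sum_{i\in C}\delta_i^r\,(s_{i^+}^r-s_i^r).
\]
Each inner sum is nonpositive by the rearrangement inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By Lemma~\ref{lem:cycle}, the subsidies of Proposition~\ref{prop:graph} make $A$ weighted envy-free. It remains to bound the cost of a path.

Lemma~\ref{lem:depth} with $T=\emptyset$ and $T=N$ shows $\frac32\le d_j(y^r)\le H-\frac32$. By~\eqref{eq:count}, $|s_j^r-r/W|\le H/2$. Hence~\eqref{eq:psi} gives
\[
\frac{v_i(A_j)}{w_j}\le\Psi_i+\frac{3H}2\qquad\text{for all } i,j\in N .
\]
Let $\xi_i=\Psi_i+\frac{3H}2-v_i(A_i)/w_i$. Then $\xi_i\ge0$, and every arc leaving $i$ costs at most $\xi_i$.

The total value of $A$ is at least the expectation of the lottery, which is the optimum of the linear program. By Lemma~\ref{lem:feas}, it is at least the total value of $P$. Using $w_i\ge1$ and~\eqref{eq:pick}, every path costs at most
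\[
\sum_i\xi_i\ \le\ \sum_iw_i\xi_i\ \le\ 3n+\tfrac32HW\ \le\ 2HW .
\]
The last step uses $n\le W$ and $H\ge6$. The total subsidy is thus at most $2HW^2=6\rho W^2$.

The algorithm consists of two applications of Theorem~\ref{thm:round}, one linear program of polynomial size, and a longest-path computation in a graph without positive cycles. It runs in polynomial time.
\end{proof}

\section{Conclusions and Future Work}

We have shown that weighted envy can be eliminated in polynomial time with a subsidy that depends only on $n$ and $W$. For goods, the bound is of optimal order for every fixed number of agents and in the worst case over entitlements of bounded ratio. It is also compatible with fractional Pareto-optimality. For two agents with integer entitlements, we obtained the exact bound.

Our results are not tight in every regime. For many agents with widely different entitlements, $\rho$ can be much larger than $n$. Identical items require only $O(nW)$~\cite{KE}, and we do not know whether a polynomial-time algorithm can match this for general additive valuations. For chores and mixed manna, our guarantee is weaker by a factor of order $W$, and we make no claim of Pareto-optimality. Removing these two losses in polynomial time is a natural next step.

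\end{document}
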